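\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Pitil}{\widetilde{\Pi}}
\newcommand{\diag}{\mathrm{diag}}

\title{Fully Dynamic Effective Resistances in Polylogarithmic Time\\ under Spectral Similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durfee, Gao, Goranci and Peng asked whether $(1\pm\eps)$-approximate effective resistances can be maintained under edge insertions and deletions in polylogarithmic time. This is known for graphs that remain expanders, and a regular expander is a graph spectrally similar to the complete graph.

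We show that the complete graph can be replaced by \emph{any} fixed graph. After preprocessing a reference graph $G_0$ in $\Otil(n^3)$ time, we support arbitrary insertions and deletions in $\Otil(\kappa\eps^{-2})$ worst-case time, against an oblivious adversary. Whenever the current graph is within a spectral factor $\kappa$ of $G_0$, a query takes $(\log n)^{O(\sqrt{\kappa}\log(1/\eps))}$ time. For fixed $\kappa$ and $\eps$ both bounds are polylogarithmic. For reweighted subgraphs of $G_0$, a second data structure has near-linear preprocessing time and constant update time. The question for unrestricted update sequences is not settled here.

The main tool is a basis of harmonic functions for $G_0$ in which every spectrally similar graph can be sampled edge by edge. The basis is never updated, so there is no recourse to multiply across levels.
\end{abstract}

\section{Introduction}
\label{sec:intro}

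Effective resistances govern commute times, random spanning trees and spectral sparsification. In a static graph, near-linear preprocessing suffices to approximate any of them in polylogarithmic time~\cite{SS11}. Durfee, Gao, Goranci and Peng~\cite{DGGP18} gave the first sublinear-time algorithm for general graphs under edge insertions and deletions. They asked whether update and query time $\mathrm{poly}(\log n,1/\eps)$ is possible.

The literature is far from this bound. For fully dynamic graphs it gives $n^{2/3+o(1)}\eps^{-O(1)}$ time per operation~\cite{CGHPS20}. For insertions only, a recent result gives $(1/\eps)^{O(\sqrt{\log n}\log\log n)}$~\cite{GKPZZ26b}. Both algorithms maintain a chain of sparsified Schur complements. Each change to one level causes several changes to the next, and these factors multiply.

Polylogarithmic time is known when the graph remains an expander~\cite{PSYZ26}. There a resistance is determined by short random walks from the two query vertices. This reason is specific to expanders. In a mesh or a long chain of dense clusters, a resistance can depend on edges at every distance. Even if each conductance only moves between $1$ and $2$, it can change by a constant factor with no change near the query vertices.

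\paragraph{Our result.}
We show that expansion is not needed. Call a graph $G$ \emph{$\kappa$-similar} to a graph $G_0$ on the same vertices if their Laplacians satisfy $L_0\preceq L_G\preceq\kappa L_0$. Throughout, $\kappa\ge2$ and $0<\eps\le1/2$.

\begin{theorem}
\label{thm:main}
Let $G_0$ be any connected $n$-vertex graph with polynomially bounded weights. After preprocessing $G_0$ in $\Otil(n^3)$ expected time, we can maintain an initially empty weighted multigraph $G$ on the same vertices under the following operations, against an oblivious adversary.
\begin{itemize}
\item \textsc{Insert}$(u,v,w)$ and \textsc{Delete}$(e)$: add or remove an arbitrary edge, in $O(\kappa\eps^{-2}\log^8n)$ worst-case time.
\item \textsc{EffectiveResistance}$(s,t)$: if $G$ is currently $\kappa$-similar to $G_0$, return a $(1\pm\eps)$-approximation of the effective resistance between $s$ and $t$ in $G$, with high probability. This takes $(\log n)^{O(\sqrt\kappa\log(1/\eps))}$ worst-case time.
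\end{itemize}
\end{theorem}

The graph $G$ need not share any edge with $G_0$, and similarity is required only at queries. A regular graph with spectral gap $\gamma$ is $(2/\gamma)$-similar to a scaled complete graph. The theorem also covers every bounded-degree graph whose shortest-path metric stays within a constant factor of that of a fixed bounded-degree graph, such as a mesh under local remeshing. Indeed, routing each edge of one graph along a short path of the other shows that they are $O(1)$-similar after scaling.

When the edges of $G$ come from a known graph, the cubic preprocessing can be avoided.

\begin{theorem}
\label{thm:sub}
Let $G_0$ be connected, with $m$ edges and polynomially bounded weights $w_e$. There is $\tau=(\log n)^{O(\sqrt\kappa\log(1/\eps))}$ such that, after $O(m\tau)$ preprocessing time, we can maintain a graph $G$ with conductances $c_e\in[0,w_e]$ in $O(1)$ worst-case time per change. If $L_G\succeq L_0/\kappa$, a query takes time $\tau$ and returns a $(1\pm\eps)$-approximation with high probability, against an oblivious adversary.
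\end{theorem}

These theorems are a partial answer to the question of~\cite{DGGP18}. They say nothing once some direction has changed by more than the factor $\kappa$, for example after a bridge is deleted. The query time is polylogarithmic for fixed $\kappa$ and $\eps$, but is not polynomial in these parameters. On expanders,~\cite{PSYZ26} has a much better dependence on both.

\subsection{Related Works}

\paragraph{Dynamic Effective Resistances.}
Vertex sparsifiers gave sublinear bounds for planar and separable graphs~\cite{GHP17,GHP18}, and then for general graphs~\cite{DGGP18,DGGP19,CGHPS20}. For partially dynamic graphs, polylogarithmic queries are possible with $\Otil(n^2)$ total update time for fixed $\eps$~\cite{GKPZZ26a}. The algorithm of~\cite{GKPZZ26b} studies the \emph{leverage degree} of a vertex. It uses Foster's identity to find a random terminal set in which every new terminal has small expected leverage degree. We use the same quantity and identity, but to choose an elimination order for all scales at once. Leverage degree is, up to an affine map, the resistance curvature of~\cite{DL22}. Our order resembles rake and compress on trees~\cite{MR85}.

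\paragraph{Multilevel Bases and Local Estimators.}
Hierarchical bases of harmonic functions are classical in numerical analysis~\cite{Yse86,Owh17}, and our thinning step follows~\cite{KLPSS16}. Bounding gradients of harmonic measures by entropy is a known technique~\cite{BDKY15}. It is closely related to the localization of electrical flows~\cite{SRS18}, which we use for Theorem~\ref{thm:sub}. Estimating a matrix inverse by weighted walks goes back to von Neumann and Ulam~\cite{FL50}; see~\cite{AKP19} for well-conditioned Laplacians. Section~\ref{sec:sub} uses precision sampling~\cite{MW10,AKO11}, and the idea of~\cite{LS18} of estimating sums of absolute currents by $\ell_1$ sketches.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:overview} gives the data structure and derives Theorem~\ref{thm:main}. Section~\ref{sec:harmonic} constructs the basis, and Section~\ref{sec:dynamic} analyzes updates and queries. Section~\ref{sec:sub} proves Theorem~\ref{thm:sub}. Appendix~\ref{sec:poly} contains a standard polynomial approximation.

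\section{Preliminaries}
\label{sec:prelim}

The weights of $G_0$ lie in $[1,n^{O(1)}]$, and the numbers of edges and operations are polynomial in $n$. Arithmetic on real numbers has unit cost. The notation $\Otil$ hides powers of $\log n$. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$.

Let $\chi_{ab}=\one_a-\one_b$, and for a function $\phi$ on the vertices let $\nabla_{ab}\phi=\phi(a)-\phi(b)$. We orient edges arbitrarily and also write $\chi_e$ and $\nabla_e$. The Laplacian of $G$ is $L_G=\sum_ew_e\chi_e\chi_e^T$. For a matrix $P$, $\norm P$ is the operator norm and $|P|$ is the entrywise absolute value. The standard facts below can be found in~\cite{LP16}.

\paragraph{Effective Resistance.}
In a connected graph,
\begin{equation}
\label{eq:var}
R_G(s,t)=\chi_{st}^TL_G^\dagger\chi_{st}=\max_\phi\ \bigl(2\chi_{st}^T\phi-\phi^TL_G\phi\bigr).
\end{equation}
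We write $R_0$ for $R_{G_0}$. Testing with multiples of $\one_x$ gives $R_G(x,y)\ge1/\deg(x)$ for $y\ne x$, where $\deg$ is the weighted degree. The \emph{leverage degree} of $x$ is
\[
\ell(x)=\sum_yW(x,y)R_G(x,y),
\]
where $W(x,y)$ is the weight between $x$ and $y$. In a connected graph on $N\ge2$ vertices we have $\ell(x)\ge1$, and Foster's identity says $\sum_x\ell(x)=2(N-1)$.

\paragraph{Schur Complement.}
For a vertex set $T$, the Schur complement $\SC(G_0,T)$ is a graph on $T$ with the same effective resistances as $G_0$. The random walk on it is the walk on $G_0$ observed on $T$, with repetitions removed.

For $x\in T$, let $h^T_x(v)$ be the probability that the walk on $G_0$ from $v$ first meets $T$ at $x$. The vector $L_0h^T_x$ vanishes outside $T$. On $T$ it equals column $x$ of the Laplacian of $\SC(G_0,T)$.

\paragraph{Concentration and Approximation.}

\begin{fact}[Matrix Bernstein inequality~\cite{Tro12}]
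\label{fact:bern}
Let $X_i$ be independent mean-zero $n_1\times n_2$ matrices with $\norm{X_i}\le b$. Suppose that $\norm{\sum\E X_iX_i^T}$ and $\norm{\sum\E X_i^TX_i}$ are at most $\sigma^2$. Then
\[
\Pr\Bigl[\bigl\lVert\textstyle\sum X_i\bigr\rVert\ge r\Bigr]\le(n_1+n_2)\exp\Bigl(-\frac{r^2/2}{\sigma^2+br/3}\Bigr).
\]
\end{fact}

\begin{lemma}[Appendix~\ref{sec:poly}]
\label{lem:poly}
For $\theta,\eta\in(0,1/2]$ and $D=\lceil\theta^{-1/2}\ln(2/\eta)\rceil$, there is an explicit polynomial $p(y)=\sum_{k<D}a_ky^k$ with $\sum|a_k|\le14^D$ and $|yp(y)-1|\le\eta$ for all $y\in[\theta,1]$.
\end{lemma}

\section{Overview and Data Structure}
\label{sec:overview}

A natural first attempt is to use $L_0$ as a preconditioner for $L_G$. A constant number of iterations then suffices for fixed $\kappa$ and $\eps$, but every iteration involves all edges. A second attempt is to maintain Schur complements of $G$, which brings back the recourse problem.

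We instead use the Schur complements of $G_0$, once, to define a change of basis. In this basis $L_G$ is well conditioned and is a sum of one rank-one term per edge. Each term is dense. We will show that it can be replaced by a few random samples whose distribution does not depend on the other edges of $G$.

\begin{definition}
\label{def:basis}
Let $V=V_0\supset V_1\supset\dots\supset V_J$ be nested sets with $|V_J|=1$, and let $F_j=V_j\setminus V_{j+1}$. For $x\in F_j$, let $h_x=h^{V_j}_x$, and let $d_x$ be the degree of $x$ in $\SC(G_0,V_j)$. The associated \emph{basis} is the $n\times(n-1)$ matrix $\Psi$ with columns $h_x/\sqrt{d_x}$.
\end{definition}

The following theorem is proved in Section~\ref{sec:harmonic}.

\begin{theorem}
\label{thm:basis}
In $\Otil(n^3)$ expected time we can compute nested sets with $J=O(\log^2n)$, together with their basis, such that the following hold.
\begin{enumerate}
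\item\label{p:cond} $\frac12I\preceq\Psi^TL_0\Psi\preceq\frac32I$.
\item\label{p:row} For all vertices $a,b$ and every $j$,
\[
\sum_{x\in F_j}\frac{|\nabla_{ab}h_x|}{d_x}\le6R_0(a,b).
\]
\item\label{p:col} For every graph $G$ with $L_G\preceq\kappa L_0$, every $j$ and every $x\in F_j$,
\[
\sum_{e\in G}w_e\,|\nabla_eh_x|\sum_{y\in F_j}|\nabla_eh_y|=O(\kappa\log n)\,d_x .
\]
\end{enumerate}
\end{theorem}

Part~\ref{p:row} will bound the size of one sample, and it needs a careful choice of the sets. Part~\ref{p:col} will bound the total load on one coordinate. It uses only spectral domination, which is why $G$ may contain arbitrary new edges.

All $d_x$ lie in $[1/n,n^{O(1)}]$. Split each $F_j$ into $O(\log n)$ \emph{layers}, on each of which $d_x$ varies by a factor of at most $2$. There are $Q=O(\log^3n)$ layers in total.

\begin{definition}
\label{def:sample}
For vertices $a,b$ and a layer $X$, let $\Delta=\sum_{x\in X}|\nabla_{ab}h_x|$. If $\Delta>0$, a \emph{sample} for $(a,b,X)$ is a pair $(x,\alpha)$, where $x\in X$ is drawn with probability $|\nabla_{ab}h_x|/\Delta$ and
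\[
\alpha=\mathrm{sign}(\nabla_{ab}h_x)\,\Delta/\sqrt{d_x}.
\]
If $\Delta=0$, no sample is produced.
\end{definition}

We tabulate prefix sums for every triple $(a,b,X)$ in $O(n^3)$ time. A sample can then be drawn in $O(\log n)$ time. Figure~\ref{fig:ds} gives the data structure.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6.1in}
Let $K=C\kappa\eps^{-2}\log^4n$ for a large constant $C$.
\begin{enumerate}
\item For each edge $e=(a,b)$ of $G$ and each layer $X$, store $K$ independent samples for $(a,b,X)$, with their values multiplied by $\sqrt{w_e}$. A stored sample $\sigma$ has an edge $e_\sigma$, a vertex $x_\sigma$ and a value $\alpha_\sigma$.
\item For each vertex $x$, store the \emph{bucket} $\{\sigma:x_\sigma=x\}$ in a balanced tree with subtree sums of $\alpha_\sigma^2$. The \emph{load} of $x$ is $Z_x=\frac1K\sum_{\sigma:x_\sigma=x}\alpha_\sigma^2$.
\item \textsc{Insert} draws the samples of the new edge and adds them to their buckets. \textsc{Delete} removes the samples of the edge.
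\end{enumerate}
\end{minipage}}
\caption{The data structure of Theorem~\ref{thm:main}.}
\label{fig:ds}
\end{figure}

The samples implicitly define matrices $\widetilde B$ and $\Mtil$ by
\[
\widetilde B_{e,x}=\frac1K\sum_{\sigma:\,e_\sigma=e,\ x_\sigma=x}\alpha_\sigma,
\qquad
\Mtil=\widetilde B^T\widetilde B .
\]
The next two lemmas are proved in Section~\ref{sec:dynamic}. In both, $M=\Psi^TL_G\Psi$.

\begin{lemma}
\label{lem:matrix}
If $G$ is $\kappa$-similar to $G_0$, then with high probability $(1-\eps/6)M\preceq\Mtil\preceq(1+\eps/6)M$, and every load is at most $Z=O(\kappa\log n)$.
\end{lemma}

\begin{lemma}
\label{lem:moment}
Suppose every load is at most $Z=O(\kappa\log n)$. Given $s,t,k$ and $\delta\in(0,1)$, let $\beta=\Psi^T\chi_{st}$. In time $(\log n)^{O(k+1)}\delta^{-2}$ we can estimate $\beta^T(\Mtil/2\kappa)^k\beta$ within $\pm\delta R_0(s,t)$, with high probability.
\end{lemma}

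\begin{proof}[Proof of Theorem~\ref{thm:main}]
An update creates or removes at most $QK$ samples, each in $O(\log n)$ time. This gives the update bound.

Consider a query at which $G$ is $\kappa$-similar to $G_0$. By Part~\ref{p:cond} of Theorem~\ref{thm:basis}, the $n-1$ columns of $\Psi$ are linearly independent. They vanish on $V_J$, so together with the constants they span all functions. Substituting $\phi=\Psi v$ in~\eqref{eq:var} gives
\[
R_G(s,t)=\beta^TM^{-1}\beta .
\]
The spectrum of $M$ lies in $[1/2,3\kappa/2]$. By Lemma~\ref{lem:matrix}, the spectrum of $\Mtil/2\kappa$ lies in $[1/(5\kappa),1]$, and $\beta^T\Mtil^{-1}\beta=(1\pm\eps/5)R_G(s,t)$.

Take $p$ from Lemma~\ref{lem:poly} with $\theta=1/(5\kappa)$ and $\eta=\eps/5$, so that $D=O(\sqrt\kappa\log(1/\eps))$. Then
\[
\frac1{2\kappa}\sum_{k<D}a_k\,\beta^T(\Mtil/2\kappa)^k\beta=(1\pm\eps/5)^2R_G(s,t).
\]
We return this sum, with each moment estimated by Lemma~\ref{lem:moment} for $\delta=\eps/(2\cdot14^D)$. The additional error is at most $\eps R_0(s,t)/(4\kappa)\le\eps R_G(s,t)/4$, so the total relative error is below $\eps$. Since $1/\eps\le e^D$, the time is $(\log n)^{O(D)}$.
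\end{proof}

\paragraph{Future directions.}
Three questions remain. (1) Can the query time be made polynomial in $\kappa$ and $1/\eps$? (2) Can Theorem~\ref{thm:main} be obtained with near-linear preprocessing? (3) Can the basis be repaired in polylogarithmic time when one direction leaves the range allowed by $\kappa$? The last question is what separates this approach from the unrestricted problem.

\section{Properties of Harmonic Measures}
\label{sec:harmonic}

This section proves Theorem~\ref{thm:basis}. We write $W_j$ and $\deg_j$ for the weights and degrees of $\SC(G_0,V_j)$.

\subsection{The Elimination Order}

The distance from a fixed vertex is superharmonic exactly at the vertices of leverage degree at most $2$.

\begin{lemma}
\label{lem:drift}
In a connected graph with weights $W$ and resistances $R$, for all $u\ne x$,
\[
\sum_yW(x,y)\bigl(R(y,u)-R(x,u)\bigr)=\ell(x)-2 .
\]
\end{lemma}

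\begin{proof}
Since $\chi_{yu}=\chi_{xu}-\chi_{xy}$, we have $R(y,u)-R(x,u)=R(x,y)-2\chi_{xy}^TL^\dagger\chi_{xu}$. Multiply by $W(x,y)$ and sum over $y$. As $\sum_yW(x,y)\chi_{xy}=L\one_x$, the second term sums to $-2\one_x^T\chi_{xu}=-2$.
\end{proof}

We therefore eliminate such vertices whenever there are enough of them. Let $\mu=1/(1024\ln n)$. Given $V_j$ with $N\ge2$ vertices, compute the leverage degrees in $\SC(G_0,V_j)$, and choose a slack $\mu_j$ as follows.
\begin{itemize}
\item \emph{Type I.} If at least $\mu N$ vertices have $\ell\le2$, set $\mu_j=0$.
\item \emph{Type II.} Otherwise, set $\mu_j=2\mu$.
\end{itemize}
The candidates are the vertices with $\ell\le2+\mu_j$; call this set $C_j$. In Type II, the numbers $\ell(x)-2$ are at least $-1$ and have negative sum by Foster's identity. Their positive parts thus sum to at most $\mu N$, and so $|C_j|\ge N/2$.

Next select each candidate independently with probability $1/16$. Let $F_j$ consist of the selected $x$ for which the sum of $W_j(x,y)R_0(x,y)$ over selected $y$ is at most $1/2$. This sum has mean at most $\ell(x)/16\le1/4$. By Markov's inequality, $\E|F_j|\ge|C_j|/32$. We repeat until $|F_j|\ge|C_j|/64$, which takes $O(1)$ trials in expectation.

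Since $R_0(x,y)\ge\max(1/d_x,1/d_y)$ for distinct $x,y\in F_j$, every $x\in F_j$ satisfies
\begin{equation}
\label{eq:dd}
\sum_{y\in F_j}\frac{W_j(x,y)}{d_x}\le\frac12
\qquad\text{and}\qquad
\sum_{y\in F_j}\frac{W_j(x,y)}{d_y}\le\frac12 .
\end{equation}
In particular, $V_{j+1}=V_j\setminus F_j$ is nonempty. There are $O(\mu^{-1}\log n)$ levels of Type I and at most $128\ln n$ levels of Type II. Hence
\begin{equation}
\label{eq:slack}
J=O(\log^2n),\qquad\sum_j\mu_j\le1/4 .
\end{equation}
Each level, including its functions $h_x$, is computed in $O(n^3)$ time by Gaussian elimination.

\begin{proof}[Proof of Theorem~\ref{thm:basis}, Part~\ref{p:cond}]
Let $x\in F_j$ and $y\in F_{j'}$ with $j'>j$. Then $L_0h_y$ is supported on $V_{j+1}$, where $h_x$ vanishes. So $\Psi^TL_0\Psi$ is block diagonal, with one block per level. The block of $F_j$ has unit diagonal and off-diagonal entries $-W_j(x,y)/\sqrt{d_xd_y}$. Its off-diagonal part is similar to the matrix $(-W_j(x,y)/d_x)$. By~\eqref{eq:dd}, that matrix has spectral radius at most $1/2$.
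\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}, Part~\ref{p:row}]
Fix $j$ and $u\in V_j$. On $V_j$ define
\[
\Phi(x)=R_0(x,u)+2\mu_j\one_{F_j}(x)/\deg_j(x).
\]
For $x\in F_j\setminus\{u\}$, Lemma~\ref{lem:drift} and~\eqref{eq:dd} give
\[
\sum_y\frac{W_j(x,y)}{d_x}\Phi(y)\le R_0(x,u)+\frac{\mu_j}{d_x}+\frac{\mu_j}{d_x}=\Phi(x).
\]
So $\Phi$ is a supermartingale along the walk on $\SC(G_0,V_j)$, until that walk meets $V_{j+1}\cup\{u\}$. If it starts at $v\ne u$ and stops at $v'$, then
\begin{equation}
\label{eq:step}
\E R_0(v',u)\le\Phi(v)\le(1+2\mu_j)R_0(v,u).
\end{equation}

We now build random pairs $(a_j,b_j)$, starting from $(a_0,b_0)=(a,b)$. The vertices $a_j$ and $b_j$ will have the hitting distributions on $V_j$ from $a$ and from $b$. Given $(a_j,b_j)$, run the walk from $a_j$ until it meets $V_{j+1}\cup\{b_j\}$.
\begin{itemize}
\item If it stops at $b_j$, continue it to $V_{j+1}$, and use its endpoint as both $a_{j+1}$ and $b_{j+1}$.
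\item Otherwise it has stopped at $a_{j+1}$. Run a fresh walk from $b_j$ to $V_{j+1}$ to get $b_{j+1}$.
\end{itemize}
Both marginals are correct by the Markov property. Apply~\eqref{eq:step} with $u=b_j$ and then with $u=a_{j+1}$. The expected distance grows by a factor of at most $(1+2\mu_j)^2$. By~\eqref{eq:slack}, $\E R_0(a_j,b_j)\le3R_0(a,b)$ for every $j$.

Finally, for $x\in F_j$ we have $\nabla_{ab}h_x=\Pr[a_j=x]-\Pr[b_j=x]$. Therefore
\[
\sum_{x\in F_j}\frac{|\nabla_{ab}h_x|}{d_x}
\le\E\Bigl[\one_{a_j\ne b_j}\Bigl(\frac1{\deg_j(a_j)}+\frac1{\deg_j(b_j)}\Bigr)\Bigr]
\le2\,\E R_0(a_j,b_j)\le6R_0(a,b).\qedhere
\]
\end{proof}

\subsection{The Load of a Coordinate}

The sum in Part~\ref{p:col} runs over the edges of $G$, while the functions are harmonic only for $G_0$. We bound each summand by the squared gradient of one vector-valued function. Spectral domination then moves the sum to $G_0$, where the following entropy inequality applies.

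\begin{lemma}
\label{lem:entropy}
Let $\varphi(r)=r\ln r-r$. Let $g>0$ and $h\ge0$ be functions with $L_0g$ and $L_0h$ supported on $T$. Then
\[
\sum_{e=(a,b)\in G_0}w_e\bigl(h(a)+h(b)\bigr)(\nabla_e\sqrt g)^2
\le\sum_{v\in T}\Bigl(h(v)\ln g(v)\,(L_0g)(v)-\varphi(g(v))\,(L_0h)(v)\Bigr).
\]
\end{lemma}

\begin{proof}
The inequality $\ln z\ge1-1/z$ at $z=\sqrt{r'/r}$ gives
\[
(\sqrt{r'}-\sqrt r)^2\le\varphi(r')-\varphi(r)-(r'-r)\ln r .
\]
Take $r=g(a)$ and $r'=g(b)$, multiply by $w_eh(a)$, and sum over both orientations of every edge. The right side becomes $-h^TL_0\varphi(g)+\sum_vh(v)\ln g(v)(L_0g)(v)$. The claim follows from the symmetry of $L_0$ and the support assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}, Part~\ref{p:col}]
Let $T=V_j$. Choose $\zeta=n^{-O(1)}$ with $\zeta\le1/2$ and $\zeta\max_v\deg_j(v)\le d_x$. For $y\in T$ put
\[
q_y=(1-\zeta)h^T_y+\zeta/|T|,\qquad s_y=\sqrt{q_y}.
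\]
Since $\sum_yq_y=1$, the vector $s(v)=(s_y(v))_{y\in T}$ has unit length for each $v$. On $T$, the function $q_y$ takes one value at $y$ and a smaller constant value elsewhere. These two values do not depend on $y$. Let $\lambda=O(\log n)$ be the logarithm of their ratio. Also note that $(L_0q_y)(y)\le\deg_j(y)$.

First apply Lemma~\ref{lem:entropy} with $h=1$ and $g=q_x$. The entries of $L_0q_x$ sum to zero, so
\begin{equation}
\label{eq:one}
2\sum_{e\in G_0}w_e(\nabla_es_x)^2\le\lambda d_x .
\end{equation}
Next apply it with $h=q_x$ and $g=q_y$, and sum over $y\in T$. The terms containing $\varphi$ vanish, because $\sum_y\varphi(q_y(v))$ is constant on $T$. Since $\sum_yL_0q_y=0$, each $v\in T$ has $\sum_y\ln q_y(v)(L_0q_y)(v)=\lambda(L_0q_v)(v)$. Hence
\begin{equation}
\label{eq:two}
\sum_{e=(a,b)\in G_0}w_e\bigl(q_x(a)+q_x(b)\bigr)\norm{\nabla_es}^2
\le\lambda\sum_{v\in T}q_x(v)\deg_j(v)\le2\lambda d_x .
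\end{equation}

Define the vector-valued function $u=s_x\,s$. For any pair of vertices, use bars for averages over the pair. Then $\nabla u=\bar s_x\nabla s+(\nabla s_x)\bar s$. The vectors $\nabla s$ and $\bar s$ are orthogonal, since $s$ has unit length. Thus
\begin{equation}
\label{eq:pyth}
\norm{\nabla u}^2=\bar s_x^2\norm{\nabla s}^2+(\nabla s_x)^2\norm{\bar s}^2 .
\end{equation}
We have $\bar s_x^2\le\bar q_x$ and $\norm{\bar s}\le1$. So~\eqref{eq:one} and~\eqref{eq:two} give $\sum_{e\in G_0}w_e\norm{\nabla_eu}^2\le2\lambda d_x$. Applying $L_G\preceq\kappa L_0$ to each coordinate of $u$,
\[
\sum_{e\in G}w_e\norm{\nabla_eu}^2\le2\kappa\lambda d_x .
\]

It remains to compare the summands. By Cauchy--Schwarz, $\sum_y|\nabla q_y|=2\sum_y\bar s_y|\nabla s_y|\le2\norm{\nabla s}$. Equation~\eqref{eq:pyth} gives $\bar s_x\norm{\nabla s}\le\norm{\nabla u}$. Since $s_x=\norm u$, we also have $|\nabla s_x|\le\norm{\nabla u}$. Therefore
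\[
|\nabla q_x|\sum_y|\nabla q_y|\le4\,|\nabla s_x|\,\bar s_x\norm{\nabla s}\le4\norm{\nabla u}^2 .
\]
As $|\nabla h^T_y|\le2|\nabla q_y|$, the sum in Part~\ref{p:col} is at most $32\kappa\lambda d_x$.
\end{proof}

\section{The Dynamic Sampled Matrix}
\label{sec:dynamic}

We first record two properties of a sample $(x,\alpha)$ for $(a,b,X)$. By Definition~\ref{def:sample}, $\E[\alpha\one_x]$ is the restriction of $\Psi^T\chi_{ab}$ to $X$. Also, $\Delta\le2$ and the degrees in $X$ differ by a factor of at most $2$. So Part~\ref{p:row} of Theorem~\ref{thm:basis} gives, for every outcome,
\begin{equation}
\label{eq:size}
\alpha^2=\frac{\Delta^2}{d_x}\le4\sum_{y\in X}\frac{|\nabla_{ab}h_y|}{d_y}\le24R_0(a,b).
\end{equation}

\subsection{Insertions and Deletions}

The adversary is oblivious and no edge's samples depend on any other edge. Hence, at any fixed time, the stored samples are independent and have the distribution prescribed for the current graph.

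\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
For every edge of $G$ we have $w_e\chi_e\chi_e^T\preceq\kappa L_0$, that is, $w_eR_0(e)\le\kappa$. By~\eqref{eq:size}, every stored sample has $\alpha_\sigma^2\le24\kappa$.

If $x$ lies in the layer $X$, Part~\ref{p:col} of Theorem~\ref{thm:basis} gives
\[
\E Z_x=\frac1{d_x}\sum_{e\in G}w_e|\nabla_eh_x|\sum_{y\in X}|\nabla_eh_y|=O(\kappa\log n).
\]
The load is a sum of independent terms in $[0,24\kappa]$. A Chernoff bound gives $Z_x=O(\kappa\log n)$ for all $x$ with high probability.

Let $B=\E\widetilde B$. Its row $e$ is $\sqrt{w_e}\chi_e^T\Psi$, so $B^TB=M$. The difference $\widetilde B-B$ is the sum of the independent mean-zero matrices
\[
X_\sigma=\frac1K\one_{e_\sigma}\bigl(\alpha_\sigma\one_{x_\sigma}-\E[\alpha_\sigma\one_{x_\sigma}]\bigr)^T .
\]
Each has norm at most $10\sqrt\kappa/K$. An edge has at most $QK$ samples, so
\[
\sum_\sigma\E X_\sigma X_\sigma^T\preceq\frac{24\kappa Q}KI,
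\qquad
\sum_\sigma\E X_\sigma^TX_\sigma\preceq\frac1K\diag(\E Z_x)\preceq\frac{O(\kappa\log n)}KI .
\]
By Fact~\ref{fact:bern} and the choice of $K$, we get $\norm{\widetilde B-B}\le\eps/20$ with high probability. Since $M\succeq I/2$, every vector $v$ has $\norm v\le\sqrt2\norm{Bv}$. Hence $\norm{\widetilde Bv}=(1\pm\eps/14)\norm{Bv}$, and squaring proves the lemma.
\end{proof}

\subsection{Queries}

A bucket may be very large, so we cannot multiply by $\Mtil$ explicitly. We use the random step in Figure~\ref{fig:step}, which takes $O(\log n)$ time.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6.1in}
\textsc{Step}$(x)$
\begin{enumerate}
\item If the bucket of $x$ is empty, stay at $x$ with multiplier $\omega=0$.
\item Otherwise pick $\sigma$ from the bucket with probability $\alpha_\sigma^2/(KZ_x)$. Let $e=e_\sigma$, and let $n_e\le QK$ be the number of samples of $e$.
\item Pick a uniformly random sample $\sigma'$ of $e$. Move to $y=x_{\sigma'}$ with multiplier
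\[
\omega=Z_x\cdot\frac{n_e}K\cdot\frac{\alpha_{\sigma'}}{\alpha_\sigma}.
\]
\end{enumerate}
\end{minipage}}
\caption{One step of the signed walk used by queries.}
\label{fig:step}
\end{figure}

\begin{lemma}
\label{lem:step}
Fix the stored samples, and suppose every load is at most $Z$. Let $\E_x$ be the expectation over \textsc{Step}$(x)$. For every vector $v$,
\[
\E_x[\omega v_y]=(\Mtil v)_x
\qquad\text{and}\qquad
\sum_x\E_x[\omega^2v_y^2]\le(ZQ)^2\norm v^2 .
\]
\end{lemma}

\begin{proof}
A pair $(\sigma,\sigma')$ with $x_\sigma=x$ and common edge $e$ is chosen with probability $\alpha_\sigma^2/(KZ_xn_e)$. Its probability times its multiplier is $\alpha_\sigma\alpha_{\sigma'}/K^2$. This proves the first claim.

Its probability times its squared multiplier is $Z_xn_e\alpha_{\sigma'}^2/K^3$. Summing over $x$ leaves $n_e$ choices of $\sigma$ for each $\sigma'$. The total is at most
\[
\sum_{\sigma'}ZQ^2\,\frac{\alpha_{\sigma'}^2}K\,v_{x_{\sigma'}}^2
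=ZQ^2\sum_yZ_yv_y^2\le(ZQ)^2\norm v^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Draw one fresh sample for $(s,t,X)$ in each layer $X$, and let $\hat\beta$ be the sum of the vectors $\alpha\one_x$. Then $\E\hat\beta=\beta$, and $\hat\beta$ has at most $Q$ nonzero entries. By~\eqref{eq:size}, $\norm{\hat\beta}^2\le24QR_0(s,t)$. Let $\hat\beta'$ be an independent copy.

From each $x$ in the support of $\hat\beta$, take $k$ steps. Let $y(x)$ be the endpoint, and let $\Omega_x$ be the product of the multipliers divided by $(2\kappa)^k$. Consider
\[
Y=\sum_x\hat\beta_x\,\Omega_x\,\hat\beta'_{y(x)} .
\]
By Lemma~\ref{lem:step}, $\E Y=\beta^T(\Mtil/2\kappa)^k\beta$.

To bound the variance, fix $\hat\beta$ and $\hat\beta'$. For every $x$, let $v^{(i)}_x$ be the square root of $\E[(\Omega_x\hat\beta'_{y(x)})^2]$ for a walk of $i$ steps. Conditioning on the first step, Lemma~\ref{lem:step} gives $\norm{v^{(i)}}\le(ZQ/2\kappa)\norm{v^{(i-1)}}$. By Cauchy--Schwarz,
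\[
\E Y^2\le\bigl(24QR_0(s,t)\bigr)^2(ZQ/2\kappa)^{2k}=(\log n)^{O(k+1)}R_0(s,t)^2 .
\]
By Chebyshev's inequality, the mean of $(\log n)^{O(k+1)}\delta^{-2}$ copies of $Y$ is within $\delta R_0(s,t)$ of $\E Y$ with probability $3/4$. We return the median of $O(\log n)$ such means.
\end{proof}

\section{Better Guarantees for Subgraphs of a Fixed Graph}
\label{sec:sub}

We now prove Theorem~\ref{thm:sub}. Here we sample walks on the edges of $G_0$ in advance. An update only writes the new conductance into an array.

Let $A$ be the matrix with rows $\sqrt{w_e}\chi_e^T$, and let $\Pi=AL_0^\dagger A^T$ be the orthogonal projection onto its image. We use two known results.

\begin{theorem}[\cite{SRS18}, Theorem 1.5]
\label{thm:srs}
For every weighted graph, $\norm{\,|\Pi|\,}\le\Lambda_0$, where $\Lambda_0=O(\log^2n)$.
\end{theorem}

\begin{fact}
\label{fact:sketch}
There are random linear sketches with the following guarantees. Each holds with high probability for any fixed $z\in\mathbb R^m$.
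\begin{enumerate}
\item With $O(\log n)$ rows, $\norm z_1$ and $\norm z_2$ can be estimated within a factor $1.1$~\cite{Ind06}.
\item With $\Otil(k)$ rows and $\Otil(k)$ decoding time, one can output a sparse $\hat z$ with $\norm{\hat z-z}_\infty\le\norm{z_{\mathrm{tail}}}_2/\sqrt k$. Here $z_{\mathrm{tail}}$ is $z$ without its $k$ largest entries~\cite{CCF04,LNNT16}.
\end{enumerate}
\end{fact}

If $S$ is a sketching matrix and $P$ is sparse, then $SPAL_0^\dagger$ can be computed with one Laplacian solve per row. The difference of its columns $a$ and $b$ is the sketch of $PAL_0^\dagger\chi_{ab}$. In particular, this gives the sketch of $P\Pi\one_e$ for every edge $e$.

We treat solves as exact. The solver can be taken to be a fixed linear operator with error $n^{-c}$, applied in $\Otil(m)$ time~\cite{ST14}. We may assume that all accuracy parameters below are inverse polynomial, since otherwise a query can afford to solve from scratch. The solver's error is then negligible.

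The next two lemmas are forms of precision sampling.

\begin{lemma}
\label{lem:threshold}
Let $p\in\{1,2\}$ and $\eta\in(0,1/4]$. Let $x$ be a fixed vector with $\norm x_p^p\le K$, where $K\ge1$. Put $z_e=x_e/u_e^{1/p}$ for independent uniform $u_e\in(0,1]$. With high probability, $\sum_e\min(1,z_e^2)\le H=O(K\log n)$, and a linear sketch of $x$ with $\Otil(K/\eta^2)$ rows yields $\hat z$ with $\norm{\hat z-z}_\infty\le\eta$.
\end{lemma}

\begin{proof}
The mean of $\min(1,z_e^2)$ is at most $2|x_e|$ for $p=1$. For $p=2$ it is at most $x_e^2(1+2\ln m)+2/m$. The first claim follows from a Chernoff bound. It implies that at most $H$ entries exceed $1$ in absolute value, and that the others have squared norm at most $H$. Apply Fact~\ref{fact:sketch} to $z$ with $k=\lceil H/\eta^2\rceil$.
\end{proof}

\begin{lemma}
\label{lem:weighted}
For $\delta\in(0,1)$ there is a linear sketch with $\Otil(\delta^{-4})$ rows and the following property. For fixed $v\in\mathbb R^m$ and $\xi\in[0,1]^m$, with high probability we can estimate $\sum_e\xi_ev_e^2$ within $\pm\delta\norm v^2$. This uses the sketch of $v$, takes $\Otil(\delta^{-4})$ time, and reads at most that many entries of $\xi$.
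\end{lemma}

\begin{proof}
Let $\eta$ be a small constant times $\delta$, and let $K=C\eta^{-2}\log n$. Use an independent sketch to find $\nu$ with $\norm v^2\le\nu\le2\norm v^2$. If $\nu=0$, return $0$. Otherwise apply Lemma~\ref{lem:threshold} with $p=2$ to $x=v\sqrt{K/\nu}$, and return
\[
\frac\nu K\sum_{e:\,|\hat z_e|\ge1}\xi_e\max(1,u_e\hat z_e^2).
\]
Up to factors $1\pm O(\eta)$, the sum lies between $U_{1+\eta}$ and $U_{1-\eta}$, where $U_r=\sum_{|z_e|\ge r}\xi_e\max(1,x_e^2)$.

For $r=1\pm\eta$ we have $\Pr[|z_e|\ge r]=\min(1,x_e^2/r^2)$. So $\E U_r=(1\pm O(\eta))\sum_e\xi_ex_e^2$, which is $O(K)$. The terms with $x_e^2\ge2$ are deterministic. The others are independent and lie in $[0,2]$. Thus $U_r$ is within $\eta K$ of its mean with high probability, and the total error is $O(\eta)\nu$.
\end{proof}

We can now replace $\Pi$ by a random matrix that maps each edge to a single successor.

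\begin{lemma}
\label{lem:sparsepi}
After a setup that takes $\Otil(m)$ time and succeeds with high probability, the following holds for any $\delta\in(0,1)$. In $\Otil(m\delta^{-2})$ time we can draw a matrix $\Pitil$, with at most one nonzero entry per row, such that
\[
\norm{\E\Pitil-\Pi}\le\delta
\qquad\text{and}\qquad
\E\norm{\Pitil v}^2\le\Gamma\norm v^2\ \text{ for all }v,
\]
where $\Gamma=O(\log^5n)$.
\end{lemma}

\begin{proof}
Let $\Lambda=4\Lambda_0$. The setup finds weights $1\le g_e\le2\sqrt m$ with $|\Pi|g\le\Lambda g$ entrywise.

Start from $g^{(0)}=\one$. Entry $e$ of $|\Pi|g^{(i)}$ is the $\ell_1$ norm of $\diag(g^{(i)})\Pi\one_e$. So a fresh $\ell_1$ sketch gives $g^{(i+1)}$ with
\[
|\Pi|g^{(i)}\le\Lambda g^{(i+1)}\le2|\Pi|g^{(i)}.
\]
By Theorem~\ref{thm:srs}, $\norm{g^{(i+1)}}_2\le\norm{g^{(i)}}_2/2$. Hence $g^{(I)}\le g^{(0)}$ entrywise for some $I=O(\log n)$. The vector $g=\sum_{i<I}g^{(i)}$ has the required properties.

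Let $P_{ef}=\Pi_{ef}\,g_f/(\Lambda g_e)$. Every row of $P$ has $\ell_1$ norm at most $1$. Apply Lemma~\ref{lem:threshold} to all rows, with one shared sketch and with $p=1$, $K=1$ and $\eta=\delta/(4\Lambda)$. For row $e$, list the indices $f$ with $|\hat z_f|\ge1$. With high probability there are at most $h=2H=O(\log n)$ of them. If there are more, discard the list.

Choose each listed index with probability $1/h$, and choose none with the remaining probability. If $f$ is chosen, set
\[
\Pitil_{ef}=\mathrm{sign}(\hat z_f)\,h\Lambda\,g_e/g_f .
\]
When recovery succeeds, $f$ is listed if $|z_f|\ge1+\eta$, and only if $|z_f|\ge1-\eta$. Its sign is then correct. So $f$ is chosen with probability $((1\pm2\eta)|P_{ef}|\pm n^{-c})/h$, and with the wrong sign with probability at most $n^{-c}$.

It follows that $|\E\Pitil-\Pi|\le2\eta|\Pi|$ entrywise, up to a negligible inverse-polynomial term. Theorem~\ref{thm:srs} gives the first claim. For the second, up to a negligible multiple of $\norm v^2$,
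\[
\E\norm{\Pitil v}^2\le\sum_{e,f}\frac{2|P_{ef}|}h\Bigl(\frac{h\Lambda g_e}{g_f}\Bigr)^2v_f^2
=2h\Lambda\sum_f\frac{(|\Pi|g)_f}{g_f}v_f^2\le2h\Lambda^2\norm v^2 .
\]
We take $\Gamma=3h\Lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $Y=\diag(c_e/w_e)$ and $f=AL_0^\dagger\chi_{st}$. Then $\norm f^2=R_0(s,t)\le R_G(s,t)$. Substituting $v=A\phi$ in~\eqref{eq:var} gives
\[
R_G(s,t)=f^T(\Pi Y\Pi)^\dagger f .
\]
On the image of $\Pi$, the spectrum of $\Pi Y\Pi$ lies in $[1/\kappa,1]$. Apply Lemma~\ref{lem:poly} with $\theta=1/\kappa$ and $\eta=\eps/2$, and put $\delta=\eps/(2\cdot14^D)$. It suffices to estimate each moment $m_k=f^T(\Pi Y\Pi)^kf$, for $k<D$, within $\pm\delta\norm f^2$.

The moment $m_0=\norm f^2$ is handled by Lemma~\ref{lem:weighted} with $\xi=\one$. For $k\ge1$ we have $m_k=f^TY(\Pi Y)^{k-1}f$. Draw independent matrices $\Pitil_1,\dots,\Pitil_{k-1}$ from Lemma~\ref{lem:sparsepi}, with accuracy $\delta/(8D)$, and consider
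\[
\hat m=f^TY\Pitil_1Y\cdots\Pitil_{k-1}Yf .
\]
Since $\norm Y\le1$ and $\norm\Pi\le1$, we have
\[
|\E\hat m-m_k|\le\delta\norm f^2/4
\qquad\text{and}\qquad
\E\hat m^2\le\Gamma^D\norm f^4 .
\]

Let $N=\Pitil_1\cdots\Pitil_{k-1}$. It has at most one nonzero entry per row, and $\E\norm{Nf}^2\le\Gamma^D\norm f^2$. Following nonzero entries from an edge $e$ gives a chain $e=e_0,\dots,e_{k-1}$. Let $\xi_e=\prod_ic_{e_i}/w_{e_i}$, or $\xi_e=0$ if the chain ends early. Then
\[
\hat m=\sum_e\xi_ef_e(Nf)_e
=\frac14\sum_e\xi_e(f+Nf)_e^2-\frac14\sum_e\xi_e(f-Nf)_e^2 .
\]
Only $\xi$ depends on the current conductances, and each of its entries can be read in $O(k)$ time.

During preprocessing we store the chains and the matrices $S(I\pm N)AL_0^\dagger$. Here $S$ is the sketch of Lemma~\ref{lem:weighted} with accuracy $\delta'=\delta/(100\Gamma^D)$. A query subtracts two columns to obtain the sketches of $f\pm Nf$. With high probability it evaluates $\hat m$ within $\delta'(\norm f^2+\norm{Nf}^2)/2$. This bound has mean at most $\delta\norm f^2/100$.

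Average $\lceil400\Gamma^D/\delta^2\rceil$ independent repetitions. By Markov's inequality the mean evaluation error is at most $\delta\norm f^2/4$, and by Chebyshev's inequality so is the deviation from $\E\hat m$. Both hold together with probability at least $0.9$. The median of $O(\log n)$ such averages is within $\delta\norm f^2$ of $m_k$ with high probability.

The number of repetitions and the size of each sketch are $(\log n)^{O(D)}$, with $D=O(\sqrt\kappa\log(1/\eps))$. This gives the preprocessing and query bounds.
\end{proof}

\appendix

\section{Polynomial Approximation of the Inverse}
\label{sec:poly}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let $T_D$ be the Chebyshev polynomial of degree $D$, and put
\[
r(y)=T_D\Bigl(\frac{1+\theta-2y}{1-\theta}\Bigr)\Big/\,T_D\Bigl(\frac{1+\theta}{1-\theta}\Bigr).
\]
Since $r(0)=1$, the function $p(y)=(1-r(y))/y$ is a polynomial of degree less than $D$. On $[\theta,1]$ the numerator of $r$ is at most $1$ in absolute value. The denominator is at least
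\[
\frac12\Bigl(\frac{1+\sqrt\theta}{1-\sqrt\theta}\Bigr)^D\ge\frac12e^{2D\sqrt\theta}\ge\frac1\eta .
\]
Hence $|yp(y)-1|=|r(y)|\le\eta$ on this interval.

All roots of $r$ are positive, so its coefficients alternate in sign. Their absolute values therefore sum to $r(-1)\le T_D(7)\le14^D$. The coefficients of $p$ are, up to sign, the nonconstant coefficients of $r$.
\end{proof}

\end{document}
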